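\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathfrak{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\subjclass[2020]{Primary 46B70; Secondary 46A45, 46M35}
\keywords{interpolation space, $\ell^p$-spaces, $\mathcal K$-functional, Calder\'on-Mityagin couple, Arazy-Cwikel property}

\begin{document}

\title[A short proof for the couples $(\ell^p,\ell^q)$]{A short proof of the Astashkin-Cwikel-Nilsson theorems on the couples $(\ell^{p},\ell^{q})$, $0\le p<q\le\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
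Astashkin, Cwikel and Nilsson proved that the spaces $\ell^p$, $0\le p\le\infty$, have the Arazy-Cwikel property, and that $(\ell^p,\ell^q)$ is a Calder\'on-Mityagin couple exactly when $q\ge1$. We give a short self-contained proof of both theorems. For $q\ge1$ the required operators come from two greedy selections. For $q<1$ a counterexample is obtained by cutting each coordinate of an arbitrary sequence in $\ell^q\setminus\ell^p$ into equal pieces.
\end{abstract}

\maketitle

\section{Introduction}

An operator bounded on both spaces of a couple can increase the Peetre $\K$-functional by at most a constant factor. Calder\'on \cite{Cal} and Mityagin \cite{Mit} found that for $(L^1,L^\infty)$ this is the only restriction on where such an operator can send a given element. Couples with this feature now carry their names. Other couples of Lebesgue spaces were treated by Lorentz and Shimogaki \cite{LS}, Sparr \cite{Sp} and Cwikel \cite{Cw}, among others. Arazy and Cwikel \cite{AC} then showed that
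\[
Int(L^p,L^q)=Int(L^1,L^q)\cap Int(L^p,L^\infty),\qquad 1\le p<q\le\infty .
\]

For sequence spaces and the whole range of exponents, the picture was completed by Astashkin, Cwikel and Nilsson \cite{ACN}. Their first main result is the equality
\begin{equation}\label{eq:AC}
Int(\ell^p,\ell^q)=Int(\ell^s,\ell^q)\cap Int(\ell^p,\ell^r),\qquad 0\le s<p<q<r\le\infty .
\end{equation}
The second says that $(\ell^p,\ell^q)$, $0\le p<q\le\infty$, is a uniform Calder\'on-Mityagin couple if $q\ge1$, and is not a Calder\'on-Mityagin couple if $q<1$. In the latter case, every element of $\ell^q\setminus\ell^p$ is part of a counterexample. The aim of this paper is to prove all these statements by simpler means.

Let us recall the existing proofs. The positive results of \cite{ACN} start from the Holmstedt formula. Following \cite{AC}, the indices are divided into maximal intervals on which either head sums or tail sums are dominated. On these intervals one applies two earlier theorems, that of Cwikel \cite{Cw} for $(\ell^p,\ell^\infty)$ and that of Astashkin \cite{Ast} for $(\ell^0,\ell^1)$, the second in combination with the Hahn-Banach-Kantorovich theorem. The negative result rests on an infinite composition of stretching operators, with four cases according to the exponents. Cadilhac, Sukochev and Zanin \cite{CSZ}, continuing \cite{Cad}, treat function spaces, and sequence spaces with $q\ge1$, through partition lemmas for head and tail majorization. Astashkin and Nilsson \cite{AN} prove an abstract Arazy-Cwikel theorem for $\K$-monotone spaces. To pass from it to all interpolation spaces, they assume the uniform Calder\'on-Mityagin property.

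The argument below uses neither the Holmstedt formula nor rearrangements, and it assumes no case of the theorems. Its main point is to compare two sequences $x$ and $y$ at the \emph{level} $|y_n|$, rather than at the rank $n$, and to leave a constant factor to spare. For each $n$, either the coordinates of $x$ above that level have room to absorb $y_n$, or those below it suffice to assemble $y_n$. In both cases a greedy choice succeeds. Apart from elementary inequalities, we need only limits along an ultrafilter and the closed graph theorem.

Several ingredients are borrowed. The division into head and tail indices is the idea of \cite{AC}. The functional $\Phi_\lambda$ of Section~3 is, up to normalization, Peetre's $L$-functional \cite{Pe}, which also underlies \cite{Sp}, and its comparison with the $\K$-functional is known in substance. The greedy rules are the familiar ones of bin packing and bin covering, and taking a limit of operators goes back to \cite{Cal}. The reduction of $q<1$ to $q=1$ is from \cite{ACN}. So is the spreading of a single coordinate, which is used in \cite[Section~7]{ACN} to disprove the uniform property. We show that spreading all the coordinates gives the full negative theorem.

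Section~2 fixes the definitions, and Section~3 contains three auxiliary facts. In Section~4 we construct the operators and deduce \eqref{eq:AC} and the positive result for $q\ge1$. Section~5 deals with $q<1$. Results of \cite{ACN} are numbered as in its arXiv version of June 2021.

\section{Preliminaries}

\subsection{Sequence spaces}
All sequences are real and indexed by $\mathbb N$. For $0<r\le\infty$, $\|z\|_r$ is the usual quasi-norm of $\ell^r$. We adopt the convention $0^0=0$, and let $\ell^0$ be the space of finitely supported sequences, with
\[
\|z\|_0=\sum_k|z_k|^0=\operatorname{card}(\supp z).
\]
For a linear operator $W$ and $0\le r\le\infty$ we write
\[
\|W\|_r=\sup_{0\ne z\in\ell^r}\|Wz\|_r/\|z\|_r,
\]
and we call $W$ bounded on $\ell^r$ if this number is finite.

Two simple facts will be used repeatedly. First, each ball $\{z:\|z\|_r\le R\}$, $0\le r\le\infty$, is closed in the topology of coordinatewise convergence. Second, if $0<q<\infty$ and the sets $B_n\subset\mathbb N$ are pairwise disjoint, then
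\begin{equation}\label{eq:blocks}
|w_n|\le\|z\chi_{B_n}\|_q\ \text{ for all } n\quad\Longrightarrow\quad\|w\|_r\le\|z\|_r\ \text{ for }0\le r\le q .
\end{equation}
Indeed, $|w_n|^r\le\sum_{k\in B_n}|z_k|^r$ for these $r$, and we sum over $n$.

\subsection{Interpolation and the Calder\'on-Mityagin property}
Let $0\le p<q\le\infty$. We denote by $\LL(\ell^p,\ell^q)$ the set of linear operators $W:\ell^q\to\ell^q$ for which
\[
\|W\|_{\LL(\ell^p,\ell^q)}:=\max(\|W\|_p,\|W\|_q)<\infty .
\]
A quasi-Banach space $E$ belongs to $Int(\ell^p,\ell^q)$ if $\ell^p\subset E\subset\ell^q$ continuously and all these operators are bounded on $E$. Here $\ell^0$ carries the discrete topology. The $\K$-functional of $x\in\ell^q$ is
\[
\K(t,x;\ell^p,\ell^q)=\inf\{\|u\|_p+t\|v\|_q:\ x=u+v\},\qquad t>0 .
\]
If $y=Wx$ with $W\in\LL(\ell^p,\ell^q)$, then
\begin{equation}\label{eq:K}
\K(t,y;\ell^p,\ell^q)\le M\,\K(t,x;\ell^p,\ell^q),\qquad t>0,
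\end{equation}
for every $M\ge\|W\|_{\LL(\ell^p,\ell^q)}$.

\begin{definition}
We call $(\ell^p,\ell^q)$ a \emph{Calder\'on-Mityagin couple} if, whenever $x,y\in\ell^q$ and $M\ge1$ satisfy \eqref{eq:K}, there is $W\in\LL(\ell^p,\ell^q)$ with $Wx=y$. The couple is \emph{uniform} if one can also ensure $\|W\|_{\LL(\ell^p,\ell^q)}\le CM$, with $C$ depending only on $p$ and $q$.
\end{definition}

For $p>0$ the restriction $M\ge1$ is immaterial, by homogeneity. For $p=0$ it is necessary, since $\|W\|_0\ge1$ unless $W$ vanishes on $\ell^0$.

\section{Auxiliary results}

\subsection{From the $\K$-functional to level sums}
Fix $0\le p<q\le\infty$. Let $\varphi(\tau)=\tau^q$ for $0\le\tau<1$, where $\tau^\infty=0$, and let $\varphi(\tau)=\tau^p$ for $\tau\ge1$. This function is nondecreasing. It satisfies $\varphi(\tau)\le\tau^p$ and, when $q<\infty$, also $\varphi(\tau)\le\tau^q$. For $\lambda>0$ put
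\begin{equation}\label{eq:Phi}
\Phi_\lambda(z):=\sum_k\varphi\Big(\frac{|z_k|}{\lambda}\Big)
=\sum_{|z_k|\ge\lambda}\Big(\frac{|z_k|}{\lambda}\Big)^p+\sum_{|z_k|<\lambda}\Big(\frac{|z_k|}{\lambda}\Big)^q .
\end{equation}

\begin{lemma}\label{lem:D}
For each $M\ge1$ there is a linear operator $D$, bounded on every $\ell^r$, $0\le r\le\infty$, such that $\|D\|_{\LL(\ell^p,\ell^q)}\le C_{p,q}M$ and such that \eqref{eq:K} implies
\[
3\Phi_\lambda(y)\le\Phi_\lambda(Dx),\qquad\lambda>0 .
\]
\end{lemma}

\begin{proof}
Set $(c,A)=(3M,2)$ if $p>0$, and $(c,A)=(3M^{1-1/q},4M)$ if $p=0$. We first deduce from \eqref{eq:K} that
\begin{equation}\label{eq:mod}
\Phi_{2c\lambda}(y)\le A\,\Phi_\lambda(x),\qquad\lambda>0 .
\end{equation}
Suppose that $\Phi_\lambda(x)<N<\infty$. Put $b=\lambda N^{1/q}$, and put $a=\lambda N^{1/p}$ if $p>0$, $a=N$ if $p=0$. Splitting $x$ at the level $\lambda$, as in \eqref{eq:Phi}, gives $x=x'+x''$ with $\|x'\|_p\le a$ and $\|x''\|_q\le b$. Thus $\K(a/b,x;\ell^p,\ell^q)\le2a$, and \eqref{eq:K} yields a decomposition
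\[
y=u+v,\qquad\|u\|_p<3Ma,\qquad\|v\|_q<3Mb .
\]
Since $|y_k|\le2\max(|u_k|,|v_k|)$, we have
\[
\Phi_{2c\lambda}(y)\le\Phi_{c\lambda}(u)+\Phi_{c\lambda}(v).
\]
We estimate the first term by $\varphi(\tau)\le\tau^p$ and the second by $\varphi(\tau)\le\tau^q$. If $q=\infty$, the second term is zero because $\|v\|_\infty<c\lambda$. The resulting bound is $N+N$ for $p>0$ and $3MN+MN$ for $p=0$. This proves \eqref{eq:mod}.

Let $D$ multiply a sequence by $2c$ and repeat each coordinate $m=\lceil3A\rceil$ times. By \eqref{eq:mod},
\[
\Phi_\lambda(Dx)=m\,\Phi_{\lambda/(2c)}(x)\ge3\Phi_\lambda(y).
\]
Also $\|D\|_0=m$, and $\|D\|_r=2cm^{1/r}$ for $r>0$. Since $m=6$ for $p>0$ and $m\le13M$ for $p=0$, the norm estimate follows.
\end{proof}

The next fact is classical (see \cite{BL,PS}), but it is quickly recovered from the lemma.

\begin{corollary}\label{cor:int}
If $0\le p<r<q\le\infty$, then every $W\in\LL(\ell^p,\ell^q)$ is bounded on $\ell^r$.
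\end{corollary}

\begin{proof}
Take $D$ corresponding to $M=\max(1,\|W\|_{\LL(\ell^p,\ell^q)})$. Then $\Phi_\lambda(Wx)\le\Phi_\lambda(Dx)$ for all $x$ and $\lambda$. Termwise integration gives
\[
\int_0^\infty\Phi_\lambda(z)\lambda^{r-1}\,d\lambda=\Big(\frac1{r-p}+\frac1{q-r}\Big)\|z\|_r^r .
\]
Hence $\|Wx\|_r\le\|Dx\|_r\le\|D\|_r\|x\|_r$.
\end{proof}

\subsection{Extension of operators from $\ell^q$, $q<1$, to $\ell^1$}
The following well-known observation is part of \cite[Theorem~3.1]{ACN}.

\begin{lemma}\label{lem:ext}
Let $0<q<1$ and let $W$ be bounded on $\ell^q$. Then $\|Wz\|_1\le\|W\|_q\|z\|_1$ for $z\in\ell^q$. In particular, $W$ extends to a bounded operator on $\ell^1$.
\end{lemma}

\begin{proof}
Let $e_k$ be the unit vectors. The series $Wz=\sum_kz_kWe_k$ converges in $\ell^q$, hence in $\ell^1$, and $\|We_k\|_1\le\|We_k\|_q\le\|W\|_q$.
\end{proof}

\section{The Arazy-Cwikel property of the spaces $\ell^p$, $0\le p\le\infty$}

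\begin{theorem}[{\cite[Theorem~4.1]{ACN}}]\label{th:AC}
Equality \eqref{eq:AC} holds for all $0\le s<p<q<r\le\infty$.
\end{theorem}

This theorem and the Calder\'on-Mityagin property for $q\ge1$ both follow from the next construction.

\begin{theorem}\label{th:greedy}
Let $0\le p<q\le\infty$ and $q\ge1$. Suppose that $x,y\in\ell^q$ satisfy
\begin{equation}\label{eq:hyp}
3\Phi_\lambda(y)\le\Phi_\lambda(x),\qquad\lambda>0 .
\end{equation}
Then $y=Tx+Sx$ for some linear operators $T:\ell^\infty\to\ell^\infty$ and $S:\ell^q\to\ell^q$ such that $\|T\|_\infty\le1$ and
\[
\sum_n|(Tz)_n|^r\le2\sum_k|z_k|^r\quad(p\le r<\infty),\qquad\|S\|_r\le1\quad(0\le r\le q).
\]
\end{theorem}

\begin{proof}
Assume first that $y$ has finite support. Let $H$ be the set of those $n\in\supp y$ for which
\begin{equation}\label{eq:head}
\sum_{|y_j|\ge|y_n|}|y_j|^p\le\sum_{|x_k|\ge|y_n|}|x_k|^p,
\end{equation}
and let $G=\supp y\setminus H$. If $n\in G$ and $\lambda=|y_n|$, then the first of the two sums which make up $\Phi_\lambda(x)$ in \eqref{eq:Phi} is less than $\Phi_\lambda(y)$. By \eqref{eq:hyp}, the second exceeds $2\Phi_\lambda(y)$. This is possible only if $q<\infty$, and then it gives
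\begin{equation}\label{eq:tail}
2\sum_{|y_j|\le|y_n|}|y_j|^q<\sum_{|x_k|<|y_n|}|x_k|^q,\qquad n\in G .
\end{equation}

\smallskip
\emph{Construction of $T$.} Regard each $k$ as a bin of size $|x_k|^p$ and each $n\in H$ as an item of size $|y_n|^p$. Take the items in order of nonincreasing $|y_n|$. Put $n$ into any bin $k=\sigma(n)$ such that $|x_k|\ge|y_n|$ and the present load of $k$ is less than $|x_k|^p$. Such a bin exists, because the total size of the earlier items is strictly less than the left side of \eqref{eq:head}. After receiving $n$, the bin has load at most $|x_k|^p+|y_n|^p\le2|x_k|^p$. So at the end
\[
|y_n|\le|x_{\sigma(n)}|\quad(n\in H),\qquad\sum_{\sigma(n)=k}|y_n|^p\le2|x_k|^p\quad(k\in\mathbb N).
\]
Define
\[
(Tz)_n=\frac{y_n}{x_{\sigma(n)}}\,z_{\sigma(n)}\quad(n\in H),\qquad(Tz)_n=0\quad(n\notin H).
\]
Then $Tx=y\chi_H$ and $\|T\|_\infty\le1$. Since the ratios $|y_n/x_{\sigma(n)}|$ are at most $1$, for $p\le r<\infty$ we get
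\[
\sum_n|(Tz)_n|^r\le\sum_{k\in\sigma(H)}|z_k|^r\sum_{\sigma(n)=k}\Big|\frac{y_n}{x_k}\Big|^p\le2\sum_k|z_k|^r .
\]

\smallskip
\emph{Construction of $S$.} If $G$ is empty, let $S=0$. Otherwise take the elements of $G$ in order of nondecreasing $|y_n|$, and choose pairwise disjoint finite sets $B_n$ with
\begin{equation}\label{eq:cover}
|y_n|^q\le\sum_{k\in B_n}|x_k|^q\le2|y_n|^q
\end{equation}
as follows. By \eqref{eq:tail} and the upper bound in \eqref{eq:cover} for the earlier sets, the sum of $|x_k|^q$ over the still unused $k$ with $|x_k|<|y_n|$ exceeds $2|y_n|^q$. Add these $k$ to $B_n$ one at a time, and stop as soon as the lower bound in \eqref{eq:cover} holds. The last term added is less than $|y_n|^q$, so the upper bound holds too. Define
\[
(Sz)_n=\frac{y_n}{\|x\chi_{B_n}\|_q^q}\sum_{k\in B_n}|x_k|^{q-1}(\sgn x_k)\,z_k\quad(n\in G),
\]
and $(Sz)_n=0$ for $n\notin G$. Then $Sx=y\chi_G$. Since $q\ge1$, H\"older's inequality and \eqref{eq:cover} give
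\[
|(Sz)_n|\le\frac{|y_n|}{\|x\chi_{B_n}\|_q}\,\|z\chi_{B_n}\|_q\le\|z\chi_{B_n}\|_q,\qquad n\in G.
\]
By \eqref{eq:blocks}, $\|S\|_r\le1$ for $0\le r\le q$. This settles the case of finite support.

\smallskip
For general $y$, each truncation $y\chi_{[1,N]}$ satisfies \eqref{eq:hyp}, and so provides operators $T_N$ and $S_N$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and put
\[
(Tz)_n=\lim_{N\to\mathcal U}(T_Nz)_n,\qquad(Sz)_n=\lim_{N\to\mathcal U}(S_Nz)_n .
\]
The limits exist because $|(T_Nz)_n|\le\|z\|_\infty$ and $|(S_Nz)_n|\le\|z\|_q$. The maps $T$ and $S$ are linear, and $Tx+Sx=y$. They inherit all the estimates, since balls are closed under coordinatewise convergence.
\end{proof}

\begin{corollary}[{\cite[Corollary~4.6]{ACN}}]\label{cor:CM}
If $0\le p<q\le\infty$ and $q\ge1$, then $(\ell^p,\ell^q)$ is a uniform Calder\'on-Mityagin couple.
\end{corollary}

\begin{proof}
Assume \eqref{eq:K}. By Lemma~\ref{lem:D}, Theorem~\ref{th:greedy} applies to $Dx$ and $y$. Hence $y=(T+S)Dx$. The norms of $T$ and $S$ on $\ell^p$ and $\ell^q$ are bounded in terms of $p$ and $q$ only, and $\|D\|_{\LL(\ell^p,\ell^q)}\le C_{p,q}M$.
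\end{proof}

The same argument describes the orbit of an element for all exponents (cf.\ \cite[Corollary~4.8 and Proposition~4.9]{ACN}).

\begin{corollary}\label{cor:orb}
Let $0\le p<q\le\infty$ and $\bar q=\max(q,1)$. For $x\in\ell^q$ and $y\in\ell^{\bar q}$ the following are equivalent:

\textup{(i)} $y=Wx$ for some $W\in\LL(\ell^p,\ell^q)$;

\textup{(ii)} $\K(t,y;\ell^p,\ell^{\bar q})\le M\K(t,x;\ell^p,\ell^{\bar q})$ for some $M\ge1$ and all $t>0$;

\textup{(iii)} $y=T'x+S'x$, where $T'$ is bounded on every $\ell^r$ with $p\le r\le\infty$, and $S'$ is bounded on every $\ell^r$ with $0\le r\le q$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:ext}, each $W\in\LL(\ell^p,\ell^q)$ extends to an element of $\LL(\ell^p,\ell^{\bar q})$, so (i) implies (ii). Given (ii), apply Lemma~\ref{lem:D} and Theorem~\ref{th:greedy} to the couple $(\ell^p,\ell^{\bar q})$. Then $T'=TD$ and $S'=SD$ satisfy (iii). Finally, (iii) gives (i) with $W=T'+S'$.
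\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:AC}]
By Corollary~\ref{cor:int}, every operator in $\LL(\ell^s,\ell^q)$ or in $\LL(\ell^p,\ell^r)$ acts boundedly on both $\ell^p$ and $\ell^q$. So the left side of \eqref{eq:AC} is contained in the right side.

Conversely, let $E$ belong to the right side. Then $\ell^p\subset E\subset\ell^q$ continuously. Take $W\in\LL(\ell^p,\ell^q)$ and $x\in E$. By Corollary~\ref{cor:orb}, $Wx=T'x+S'x$ with $T'\in\LL(\ell^p,\ell^r)$ and $S'\in\LL(\ell^s,\ell^q)$. Therefore $Wx\in E$. The map $W:E\to E$ has closed graph, because $W$ is continuous on $\ell^q$. The closed graph theorem holds for quasi-Banach spaces (see \cite[Lemma~3.10.1]{BL} and \cite[Theorem~2.15]{Rud}), so $W$ is bounded on $E$.
\end{proof}

\section{The couples $(\ell^p,\ell^q)$ with the Calder\'on-Mityagin property}

\begin{definition}
Following \cite{ACN}, let $CM(\ell^p,\ell^q)$ be the set of all $y\in\ell^q$ with this property: for every $x\in\ell^q$ satisfying \eqref{eq:K} with $M=1$, there is $W\in\LL(\ell^p,\ell^q)$ such that $Wx=y$.
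\end{definition}

\begin{theorem}[{\cite[Theorem~5.2]{ACN}}]\label{th:neg}
If $0\le p<q<1$, then $CM(\ell^p,\ell^q)=\ell^p$.
\end{theorem}

Since $\ell^p\ne\ell^q$, this and Corollary~\ref{cor:CM} give the complete characterization.

\begin{corollary}[{\cite[Corollary~5.3]{ACN}}]
Let $0\le p<q\le\infty$. The couple $(\ell^p,\ell^q)$ has the Calder\'on-Mityagin property if and only if $q\ge1$, and in that case it has the uniform property.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th:neg}]
Clearly $0\in CM(\ell^p,\ell^q)$. If $0\ne y\in\ell^p$ and \eqref{eq:K} holds, then $x_k\ne0$ for some $k$, and $Wz=(z_k/x_k)y$ is the required operator.

Now let $y\in\ell^q\setminus\ell^p$. Divide $\mathbb N$ into consecutive intervals $B_1,B_2,\dots$, whose lengths $m_1,m_2,\dots$ will be chosen below, and put
\[
x_k=(2/m_n)^{1/q}|y_n|,\qquad k\in B_n .
\]
Then
\begin{equation}\label{eq:spread}
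\|x\chi_{B_n}\|_q^q=2|y_n|^q,\qquad\|x\chi_{B_n}\|_1=2^{1/q}|y_n|\,m_n^{1-1/q}.
\end{equation}
In particular, $x\in\ell^q$.

Whatever the lengths are, \eqref{eq:K} holds with $M=1$. Indeed, let $x=u+v$ and $F=\{n:|y_n|\le\|u\chi_{B_n}\|_q\}$. Since $\|\cdot\|_q^q$ is subadditive, \eqref{eq:spread} shows that $|y_n|\le\|v\chi_{B_n}\|_q$ for $n\notin F$. By \eqref{eq:blocks},
\[
\|y\chi_F\|_p\le\|u\|_p,\qquad\|y\chi_{\mathbb N\setminus F}\|_q\le\|v\|_q,
\]
which proves the claim.

We choose the lengths inductively, starting with $m_1=1$ and $\delta_0=1$. Once $m_1,\dots,m_n$ are fixed, so is the finitely supported sequence $x^{(n)}=x\chi_{B_1\cup\dots\cup B_n}$. The balls of $\ell^p$ are closed in $\ell^1$ and do not contain $y$. Hence there is $\delta_n\in(0,\delta_{n-1}/2]$ such that
\begin{equation}\label{eq:gap}
\|w\|_p\le n\|x^{(n)}\|_p\quad\Longrightarrow\quad\|y-w\|_1>n\delta_n .
\end{equation}
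As $q<1$, by \eqref{eq:spread} we can take $m_{n+1}$ so large that $\|x\chi_{B_{n+1}}\|_1\le\delta_n/2$. When all the lengths have been chosen, we have
\[
\|x-x^{(n)}\|_1\le\sum_{j\ge n}\delta_j/2\le\delta_n,\qquad n\in\mathbb N .
\]

Suppose that $y=Wx$ with $W\in\LL(\ell^p,\ell^q)$, and take an integer $n\ge\|W\|_{\LL(\ell^p,\ell^q)}$. Then $w=Wx^{(n)}$ satisfies $\|w\|_p\le n\|x^{(n)}\|_p$, while Lemma~\ref{lem:ext} gives
\[
\|y-w\|_1=\|W(x-x^{(n)})\|_1\le n\delta_n .
\]
This contradicts \eqref{eq:gap}. Thus $y\notin CM(\ell^p,\ell^q)$.
\end{proof}

\begin{remark}
The same construction gives \cite[Theorem~5.4]{ACN}, the technical result from which Theorem~\ref{th:neg} is derived there. Let $0\le p<q<r\le\infty$, let $y\in\ell^q\setminus\ell^p$, and put $x_k=m_n^{-1/q}|y_n|$ on $B_n$. Then $\|x\|_q=\|y\|_q$. Taking $F=\{n:u\chi_{B_n}\ne0\}$ in the argument above shows that $\K(t,y;\ell^0,\ell^q)\le\K(t,x;\ell^0,\ell^q)$.

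Since balls are closed and $y\notin\ell^p$, we have $\K(t,y;\ell^p,\ell^r)\to\infty$ as $t\to\infty$. So at step $n$ we may pick $t_n\ge n$ with $\K(t_n,y;\ell^p,\ell^r)\ge n(\|x^{(n)}\|_p+1)$. As $\|x\chi_{B_j}\|_r=|y_j|m_j^{1/r-1/q}$, rapidly increasing lengths ensure that $\|x-x^{(n)}\|_r\le1/t_n$ for every $n$. Then
\[
\K(t_n,x;\ell^p,\ell^r)\le\|x^{(n)}\|_p+1\le\frac1n\,\K(t_n,y;\ell^p,\ell^r).
\]
Moreover, $x$ is nonincreasing if $|y|$ is.
\end{remark}

\end{document}
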